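\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\HH}{H\!H}
\newcommand{\THH}{T\!H\!H}
\newcommand{\TR}{T\!R}
\newcommand{\TC}{T\!C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dot@}{}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\newcommand{\To}{\longrightarrow}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
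\DeclareMathOperator*{\holim}{holim}

\title{A short proof of the finite generation and continuity of topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dundas and Morrow that the $p$-completed groups $\HH_n$, $\THH_n$, and $\TR^r_n$ of a Noetherian, F-finite ring are finitely generated modules. The main point is that the $n^{\rm th}$ Hochschild homology group of any commutative $\Fp$-algebra is a direct summand of its $n^{\rm th}$ Hochschild homology group relative to the $n^{\rm th}$ power of Frobenius. For an F-finite ring the latter is finitely generated by inspection of the cyclic bar construction. No use is made of the cotangent complex, the Hochschild--Kostant--Rosenberg filtration, or the finiteness theorems for Witt rings. We also deduce the continuity theorem.
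\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
The purpose of this note is to simplify the proof of the finite generation theorem of B.~Dundas and M.~Morrow \cite{DM}. We fix a prime number $p$, and work with the following class of rings:

\begin{definition}
A commutative $\Z_{(p)}$-algebra $A$ is {\em F-finite} if the Frobenius endomorphism $\ph\colon x\mapsto x^p$ of $A/pA$ is a finite morphism.
\end{definition}

Write $A_p^\wedge=\varprojlim_sA/p^sA$, and let $W_r$ denote $p$-typical Witt vectors of length $r$. The theorem in question is \cite[Thm.~0.2]{DM}:

\begin{theorem}[see Corol.~\ref{cor_complete}]\label{thm_main}
For every Noetherian, F-finite $\Z_{(p)}$-algebra $A$ and all $n\ge0$, $r\ge1$:
\begin{enumerate}
\item the $A_p^\wedge$-modules $\HH_n(A;\Z_p)$ and $\THH_n(A;\Z_p)$ are finitely generated;
\item the $W_r(A_p^\wedge)$-module $\TR^r_n(A;p,\Z_p)$ is finitely generated.
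\end{enumerate}
\end{theorem}

We derive it from the following statement, which has no finiteness hypotheses:

\begin{theorem}[see Thm.~\ref{thm_split}]\label{thm_intro_split}
Let $B$ be a simplicial commutative $\Fp$-algebra and let $n\ge0$. Regard $B$ as an algebra over a second copy $C$ of itself via $\ph^n$. Then the canonical map
\[\HH_n^{\Fp}(B)\To\HH_n^C(B)\]
is a split injection of $\pi_0B$-modules.
\end{theorem}

The proof takes less than a page: Frobenius kills the higher homotopy groups of a simplicial ring, so each application of it climbs one step of the Postnikov tower. For $B=A\Lo_\Z\Fp$ the source of the map is $\HH_n(A;\Z/p)$. The target is computed by the tensor powers of the finite $C$-module $B$, and so is finitely generated.

The earlier proofs of which we are aware pass through the cotangent complex. Dundas and Morrow control all of its derived exterior powers by an induction using the Kassel--Sletsj\o e filtration. For the cotangent complex itself there are now shorter arguments. That of C.~Ionescu \cite{Io} rests on O.~Gabber's theorem that a Noetherian, F-finite $\Fp$-algebra is a quotient of a regular ring. The shortest is found in J.~Lurie's \cite[\S3.3]{Lu}; see also the proof of \cite[Lem.~6.15]{Sh}. There one notes that Frobenius acts as zero on $\mathbb L_{A/\Fp}$, which is therefore a summand of the cotangent complex of the Frobenius morphism, and applies D.~Quillen's finiteness theorem \cite[Prop.~4.12]{Qu} for morphisms of finite type. To reach Hochschild homology from there, one must still treat the derived exterior powers and invoke the Hochschild--Kostant--Rosenberg filtration.

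The idea of comparing with the theory relative to Frobenius is taken from this last argument. Our contribution is to make the comparison on Hochschild homology itself, where the finiteness of the relative theory can be seen term by term. The cotangent complex, Quillen's theorem, the exterior powers, and the filtration then all become unnecessary.

The passage from $\HH$ to $\THH$ and $\TR^r$ uses the same standard spectral sequences as \cite{DM}, with two economies. Firstly, we show that the groups $\TR^r_n(A;\Z/p^v)$ are Noetherian {\em modules}. This avoids the theorems of A.~Langer and T.~Zink \cite[Appendix]{LZ} that $W_r(A)$ is a Noetherian ring and that the Witt vector Frobenius is finite. Secondly, Nakayama's lemma for derived complete modules takes care of the $p$-completion.

Finally, we include the deduction of the continuity theorem \cite[Thms.~0.4 \& 0.6]{DM}, so that it too is obtained without the inputs just listed. Here the strategy remains that of Dundas and Morrow.

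\begin{theorem}[see Thm.~\ref{thm_cont} \& Corol.~\ref{cor_cont}]
Let $I$ be an ideal of a Noetherian, F-finite $\Z_{(p)}$-algebra $A$. For $n\ge0$ and $r,v\ge1$, the canonical map
\[\{\TR^r_n(A;\Z/p^v)\otimes_{W_r(A)}W_r(A/I^s)\}_s\To\{\TR^r_n(A/I^s;\Z/p^v)\}_s\]
is an isomorphism of pro modules, as are its analogues for $\HH$ and $\THH$. If $A$ is $I$-adically complete, then $E(A)\to\holim_sE(A/I^s)$ is an equivalence after $p$-completion for $E=\THH$, $\TR^r$, $\TR$, $\TC^r$, and $\TC$.
\end{theorem}

We do not revisit the applications in \cite{DM} to pro Hochschild--Kostant--Rosenberg theorems and to proper schemes.

\subsection*{Notation, etc.}
Rings and simplicial rings are commutative. A module over a simplicial ring or ring spectrum is an object of its stable $\infty$-category of modules; $\Lo$ is the derived tensor product, and $\tau_{\le j}$, $\tau_{\ge j}$ are the Postnikov truncations. For a spectrum $X$ we write $X/p^v=X\wedge\Sph/p^v$ and $X_p^\wedge=\holim_vX/p^v$. Their homotopy groups are indicated by coefficients $\Z/p^v$ and $\Z_p$. The prime $p$ is usually omitted from the notation $\TR^r(A;p)$. References to \cite{DM} use the numbering of its first arXiv version.

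\section{Review of the homology theories}
We collect the standard facts to be used. None of them involves F-finiteness.

\subsection{Hochschild homology}
For a morphism $C\to B$ of simplicial rings, $\HH^C(B)$ is the geometric realisation of the cyclic bar construction
\[[m]\longmapsto B\Lo_C\cdots\Lo_CB\qquad(m+1\text{ factors}).\]
It is a simplicial $B$-algebra, and multiplication defines an augmentation $\HH^C(B)\to B$ which is an isomorphism on $\pi_0$. We put $\HH(A)=\HH^\Z(A)$.

Suppose that $C$ is an $\Fp$-algebra. The term in degree $m$ is then $B^{\otimes(m+1)}\Lo_{C^{\otimes(m+1)}}C$, with tensor powers over $\Fp$. Since pushouts commute with realisations, there is an equivalence of $\HH^{\Fp}(B)$-algebras
\begin{equation}\label{eq_trans}
\HH^C(B)\simeq\HH^{\Fp}(B)\Lo_{\HH^{\Fp}(C)}C.
\end{equation}
Moreover, as $\Fp$ is a field, $\HH^{\Fp}(B)$ is modelled by the simplicial ring $[m]\mapsto B_m^{\otimes(m+1)}$.

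\subsection{Topological Hochschild homology and $\TR^r$}\label{ss_THH}
The spectrum $\THH(A)$ is given by the same construction over the sphere spectrum $\Sph$. The spectrum $\TR^r(A)$ is its fixed point spectrum for the cyclic group $C_{p^{r-1}}$, so that $\TR^1=\THH$. For any ring $A$ the following hold, naturally in $A$.
\begin{enumerate}
\item There is an equivalence $\THH(A)\Lo_{\THH(\Z)}\Z\simeq\HH(A)$, and the abelian groups $\THH_j(\Z)$ are finitely generated \cite[Lem.~2.5]{BMS}. The latter needs only Serre's finiteness of the stable stems.
\item $\TR^r(A)$ is a connective ring spectrum with $\pi_0=W_r(A)$ \cite[Thm.~F]{HM}.
\item For $r\ge2$ and $G=C_{p^{r-1}}$, there is a cofibre sequence of $\TR^r(A)$-modules
\begin{equation}\label{eq_fund}
\THH(A)_{hG}\To\TR^r(A)\To\TR^{r-1}(A),
\end{equation}
whose second map induces the restriction $R\colon W_r(A)\to W_{r-1}(A)$ on $\pi_0$. The first quadrant homotopy orbit spectral sequence
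\begin{equation}\label{eq_orbit}
E^2_{ij}=H_i(G,\THH_j(A;\Z/p^v))\Longrightarrow\pi_{i+j}(\THH(A)_{hG}/p^v)
\end{equation}
is one of $W_r(A)$-modules, the action on $E^2$ being through $F^{r-1}\colon W_r(A)\to A$. See \cite{HM} and \cite[\S1.3]{He}.
\end{enumerate}
The group $G$ acts trivially on the coefficients in \eqref{eq_orbit}. Thus $H_i(G,M)$ is $M$ for $i=0$, and is the kernel or cokernel of $p^{r-1}\colon M\to M$ for $i>0$.

\subsection{$p$-completions}\label{ss_complete}
An abelian group $M$ is {\em derived $p$-complete} if $\Hom(\Z[\frac1p],M)=\Ext^1(\Z[\frac1p],M)=0$. The class of such groups contains the $p$-adically complete groups and the homotopy groups of $p$-complete spectra, and is closed under cokernels and extensions; see \cite[\S2]{Bo} and \cite[Tag 091N]{St}. Such a group vanishes if $M=pM$, since each of its elements is then the image of $1$ under a homomorphism $\Z[\frac1p]\to M$.

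\section{Frobenius and Hochschild homology}
In this section we prove Theorem \ref{thm_intro_split}. A simplicial $\Fp$-algebra $Q$ has a Frobenius endomorphism $\ph$, given in each degree by $x\mapsto x^p$. We write $\ph_*$ for restriction of scalars along it. The following lemma is well known; cf.~\cite[Prop.~11.6]{BS}.

\begin{lemma}\label{lem_kill}
The map $\ph$ is zero on $\pi_jQ$ for every $j\ge1$.
\end{lemma}
\begin{proof}
Represent a class by $x\in Q_j$ with $d_ix=0$ for all $i$, and put
\[y=(s_0x)^{p-1}(s_0x-s_1x)\in Q_{j+1}.\]
By the simplicial identities, $d_0s_0x=d_1s_0x=d_1s_1x=x$, while $d_0s_1x=0$ and $d_is_0x=0$ for $i\ge2$. So $d_0y=x^p$ and $d_iy=0$ for $i\ge1$; that is, $x^p$ is a boundary.
\end{proof}

\begin{proposition}\label{prop_split}
Let $Q\to B$ be a morphism of simplicial $\Fp$-algebras which is an isomorphism on $\pi_0$, and let $n\ge0$. Then its base change along $\ph^n\colon Q\to Q$, namely
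\[\iota\colon Q\To Q\Lo_{\ph^n,Q}B,\]
induces a split injection of $\pi_0Q$-modules on $\pi_n$.
\end{proposition}
\begin{proof}
Let $j\ge1$, and consider the composition of $Q$-linear maps
\[\tau_{\ge j}Q\To Q\xrightarrow{\ \ph\ }\ph_*Q\To\ph_*\tau_{\le j}Q.\]
The source has homotopy in degrees $\ge j$ and the target in degrees $\le j$, so the homotopy class of this map is determined by its effect on $\pi_j$. By Lemma \ref{lem_kill} it is therefore null. Hence $Q\to\ph_*\tau_{\le j}Q$ factors $Q$-linearly through $\tau_{\le j-1}Q$. Placing these factorisations side by side for $j=1,\dots,n$, we get a homotopy commutative diagram of $Q$-modules, in which the vertical arrows are the truncation maps:
\[\xymatrix{
Q\ar[r]^-{\ph}\ar[d]&\ph_*Q\ar[r]^-{\ph}\ar[d]&\ph^2_*Q\ar[r]^-{\ph}\ar[d]&\cdots\ar[r]^-{\ph}&\ph^n_*Q\ar[d]\\
\pi_0Q\ar[r]&\ph_*\tau_{\le1}Q\ar[r]&\ph^2_*\tau_{\le2}Q\ar[r]&\cdots\ar[r]&\ph^n_*\tau_{\le n}Q
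}\]
The left vertical arrow factors through $B$, because $\pi_0Q=\pi_0B$. So there is a $Q$-linear map $B\to\ph_*^n\tau_{\le n}Q$ which sends $1$ to $1$. Its adjoint is a $Q$-linear map
\[\rho\colon Q\Lo_{\ph^n,Q}B\To\tau_{\le n}Q\]
such that $\rho\iota$ sends $1$ to $1$, and hence is the truncation map $Q\to\tau_{\le n}Q$. Thus $\pi_n(\rho)$ is a retraction of $\pi_n(\iota)$.
\end{proof}

\begin{theorem}\label{thm_split}
Let $B$ be a simplicial $\Fp$-algebra, let $n\ge0$, and let $C\to B$ be the morphism $\ph^n\colon B\to B$. Then $\HH_n^{\Fp}(B)\to\HH_n^C(B)$ is a split injection of $\pi_0B$-modules.
\end{theorem}
\begin{proof}
Let $Q=\HH^{\Fp}(B)$, with $Q_m=B_m^{\otimes(m+1)}$. The Frobenius of a tensor product of $\Fp$-algebras is the tensor product of their Frobenius maps. So the morphism $\HH^{\Fp}(C)\to\HH^{\Fp}(B)$ is exactly $\ph^n\colon Q\to Q$, and \eqref{eq_trans} reads $\HH^C(B)\simeq Q\Lo_{\ph^n,Q}B$. Now apply Proposition \ref{prop_split} to the augmentation $Q\to B$.
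\end{proof}

\section{Finite generation results for $\HH$, $\THH$, and $\TR^r$}
We need two easy lemmas, the first for $\HH$ and the second for $\TR^r$.

\begin{lemma}\label{lem_rel}
Let $C\to B$ be a morphism of simplicial rings. Assume that $k=\pi_0C$ is Noetherian, and that $\pi_*C$ and $\pi_*B$ are finitely generated $k$-modules. Then each $\HH_n^C(B)$ is a finitely generated $k$-module.
\end{lemma}
\begin{proof}
Call a connective $C$-module {\em finite} if each of its homotopy groups is finitely generated over $k$. The graded ring $\pi_*C$ is Noetherian, so $\pi_*B$ has a resolution by finitely generated, free graded $\pi_*C$-modules in non-negative degrees. The first quadrant spectral sequence
\[\Tor^{\pi_*C}_i(\pi_*M,\pi_*B)_j\Longrightarrow\pi_{i+j}(M\Lo_CB)\]
then shows that $M\Lo_CB$ is finite whenever $M$ is. So every term of the cyclic bar construction is finite, and the spectral sequence of the skeletal filtration shows that its realisation is too.
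\end{proof}

\begin{lemma}\label{lem_noeth}
Let $A$ be a Noetherian, F-finite $\Z_{(p)}$-algebra, and $M$ a finitely generated $A$-module killed by a power of $p$. Then $M$ is a Noetherian $W_r(A)$-module via $F^{r-1}\colon W_r(A)\to A$.
\end{lemma}
\begin{proof}
Filtering by the submodules $p^iM$, we may assume that $pM=0$. Since
\[F^{r-1}(a_0,\dots,a_{r-1})=\sum_ip^ia_i^{p^{r-1-i}}\equiv a_0^{p^{r-1}}\pmod p,\]
the action on $M$ is through the surjection $W_r(A)\to A/pA$, $(a_i)\mapsto a_0$, followed by $\ph^{r-1}$. As $\ph^{r-1}$ is finite, $M$ is finitely generated over this Noetherian quotient of $W_r(A)$.
\end{proof}

\begin{theorem}\label{thm_fg}
Let $A$ be a Noetherian, F-finite $\Z_{(p)}$-algebra, and let $n\ge0$ and $r,v\ge1$. Then:
\begin{enumerate}
\item the $A$-modules $\HH_n(A;\Z/p^v)$ and $\THH_n(A;\Z/p^v)$ are finitely generated;
\item the $W_r(A)$-module $\TR_n^r(A;\Z/p^v)$ is Noetherian.
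\end{enumerate}
\end{theorem}
\begin{proof}
(i): The cofibre sequences $X/p\to X/p^{v+1}\to X/p^v$ reduce us to $v=1$. Put $B=A\Lo_\Z\Fp$, so that $\HH(A)/p\simeq\HH^{\Fp}(B)$. The homotopy groups of $B$ are $A/pA$ in degree $0$ and the $p$-torsion $A[p]$ in degree $1$. Both are finitely generated over $A/pA$, and by F-finiteness they remain so after restricting scalars along $\ph^n$. Lemma \ref{lem_rel} therefore applies to $\ph^n\colon C=B\to B$. So $\HH_n^C(B)$ is finitely generated over $\pi_0C$, and a fortiori over $\pi_0B=A/pA$. By Theorem \ref{thm_split}, so is its summand $\HH_n(A;\Z/p)$.

For $\THH$, tensor the filtration $\tau_{\ge j}\THH(\Z)$ with $\THH(A)/p$ over $\THH(\Z)$. By \ref{ss_THH}(i) this gives a first quadrant spectral sequence of $A$-modules, as in \cite{PW},
\[E^2_{ij}=\pi_i\big(\HH(A)/p\,\Lo_\Z\THH_j(\Z)\big)\Longrightarrow\THH_{i+j}(A;\Z/p).\]
Each $\THH_j(\Z)$ has a finite resolution by finitely generated free abelian groups, so each $E^2_{ij}$ is finitely generated over $A$. Hence so is the abutment.

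(ii): The case $r=1$ is (i). For $r\ge2$, the $E^2$-terms of \eqref{eq_orbit} are Noetherian $W_r(A)$-modules by (i) and Lemma \ref{lem_noeth}, and hence so is the abutment. By induction, $\TR_n^{r-1}(A;\Z/p^v)$ is Noetherian over the quotient $W_{r-1}(A)$ of $W_r(A)$. The long exact sequence of \eqref{eq_fund} finishes the proof.
\end{proof}

Passing to $p$-completions gives Theorem \ref{thm_main}:

\begin{corollary}\label{cor_complete}
With $A$, $n$, $r$ as above, $\HH_n(A;\Z_p)$ and $\THH_n(A;\Z_p)$ are finitely generated over $A_p^\wedge$, and $\TR_n^r(A;\Z_p)$ is finitely generated over $W_r(A_p^\wedge)$.
\end{corollary}
\begin{proof}
The map $A\to A_p^\wedge$ is flat, and base change along it does not alter $A/pA$ or $A[p]$. So it is a mod $p$ equivalence of spectra. Such equivalences are stable under tensor products and colimits, whence $A\to A_p^\wedge$ induces mod $p$ equivalences on $\HH$ and $\THH$, and then on $\TR^r$ by \eqref{eq_fund}. The $p$-completed theories of $A$ and $A_p^\wedge$ therefore agree, which accounts for the module structures in the statement. Since $A_p^\wedge$ is again Noetherian and F-finite, we may assume that $A=A_p^\wedge$.

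Let $X$ be $\HH(A)$, $\THH(A)$, or $\TR^r(A)$, and let $W$ be $A$, $A$, or $W_r(A)$ respectively. The group $W$ is a successive extension of copies of $A$, so it is derived $p$-complete, as is $M=\pi_n(X_p^\wedge)$. The $W$-module $M/pM$ embeds into $\pi_n(X/p)$, which is Noetherian by Theorem \ref{thm_fg}. So there is a $W$-linear map $W^d\to M$ which is surjective modulo $p$. Its cokernel is derived $p$-complete and $p$-divisible, and hence is zero by Section \ref{ss_complete}.
\end{proof}

\section{Continuity}
In this section $A$ is a Noetherian ring, $I\subseteq A$ is an ideal, and $A_s=A/I^s$. We work in the abelian category of pro modules, in which $\{M_s\}_s$ vanishes exactly when for each $s$ some transition map $M_t\to M_s$ is zero.

\subsection{Artin--Rees properties}
The two lemmas below are versions for Noetherian modules of facts used in \cite[\S\S1.1 \& 2.1]{DM}; the Tor vanishing goes back to Andr\'e and Quillen.

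\begin{lemma}\label{lem_AR}
\begin{enumerate}
\item For an ideal $J$ of any ring $W$, the functor $M\mapsto\{M/J^sM\}_s$ is exact on Noetherian $W$-modules.
\item If $j\ge1$ and $M$ is a finitely generated $A$-module, then $\{\Tor_j^A(M,A_s)\}_s$ and $\{\Tor_j^A(A_s,A_s)\}_s$ vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The functor is right exact. If $M$ is Noetherian, then $W/\Ann M$ embeds into a finite sum of copies of $M$ and so is a Noetherian ring. For a submodule $N\subseteq M$, the Artin--Rees lemma therefore gives $c$ with $J^{s+c}M\cap N\subseteq J^sN$ for all $s$. This is left exactness.

(ii): For the first claim, apply (i) to a resolution of $M$ by finitely generated free modules. For the second, factor the transition map through $\Tor_j^A(A_s,A_t)\to\Tor_j^A(A_s,A_s)$, which is zero for $t\gg s$ by the first claim.
\end{proof}

For a $W_r(A)$-module $M$, put $\Phi_r(M)=\{M\otimes_{W_r(A)}W_r(A_s)\}_s$.

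\begin{lemma}\label{lem_Phi}
The functor $\Phi_r$ is exact on Noetherian modules. The natural map $\Phi_r(M)\to\Phi_1(M)$ is an isomorphism if $M$ is an $A$-module viewed via $F^{r-1}$, and $\Phi_r(M)=\Phi_{r-1}(M)$ if $M$ is a $W_{r-1}(A)$-module viewed via $R$.
\end{lemma}
\begin{proof}
For an ideal $\mathfrak a$, the kernel $W_r(\mathfrak a)$ of $W_r(A)\to W_r(A/\mathfrak a)$ consists of the sums $\sum_{i<r}V^i[a_i]$ with $a_i\in\mathfrak a$. We have $W_r(\mathfrak a+\mathfrak b)=W_r(\mathfrak a)+W_r(\mathfrak b)$, because $W_r(\mathfrak b)$ surjects onto $W_r((\mathfrak a+\mathfrak b)/\mathfrak a)$.

Choose generators $t_1,\dots,t_d$ of $I$ and put $J=([t_1],\dots,[t_d])\subseteq W_r(A)$. Clearly $J^s\subseteq W_r(I^s)$. Conversely, for $N=sp^{r-1}$ and $i<r$, the projection formula gives $V^i[at_l^N]=[t_l]^{N/p^i}V^i[a]\in J^s$, so that
\[W_r(I^{dN})\subseteq W_r(t_1^NA)+\cdots+W_r(t_d^NA)\subseteq J^s.\]
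Thus $\Phi_r(M)\cong\{M/J^sM\}_s$, and exactness follows from Lemma \ref{lem_AR}(i). The second assertion holds because the elements $F^{r-1}[t_l]=t_l^{p^{r-1}}$ generate an ideal lying between $I$ and a power of $I$. The third holds because $R$ maps $W_r(I^s)$ onto $W_{r-1}(I^s)$.
\end{proof}

\subsection{Degree-wise and spectral continuity}

\begin{theorem}\label{thm_cont}
Suppose that $A$ is an F-finite $\Z_{(p)}$-algebra, and let $n\ge0$ and $r,v\ge1$. Then the following canonical maps are isomorphisms:
\begin{enumerate}
\item $\{\THH_n(A;\Z/p^v)\otimes_AA_s\}_s\to\{\THH_n(A_s;\Z/p^v)\}_s$, and likewise for $\HH$;
\item $\Phi_r(\TR^r_n(A;\Z/p^v))\to\{\TR^r_n(A_s;\Z/p^v)\}_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): We treat $\THH$; for $\HH$, replace $\Sph$ by $\Z$. Put $X=\THH(A)/p^v$. By Theorem \ref{thm_fg} and Lemma \ref{lem_AR}(ii), the spectral sequences $\Tor_i^A(\pi_jX,A_s)\Rightarrow\pi_{i+j}(X\Lo_AA_s)$ give
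\[\{\pi_nX\otimes_AA_s\}_s\cong\{\pi_n(X\Lo_AA_s)\}_s.\]
So it suffices to show that the fibres of $\THH(A)\Lo_AA_s\to\THH(A_s)$ have pro zero homotopy groups. We use the change of rings argument of M.~Brun \cite{Br}. Write $A^e=A\Lo_\Sph A$, and similarly $A_s^e$. Then
\[\THH(A)\Lo_AA_s\simeq A_s\Lo_{A^e}A\simeq A_s\Lo_{A_s^e}(A_s\Lo_AA_s),\]
and the map to $\THH(A_s)=A_s\Lo_{A_s^e}A_s$ is induced by the multiplication $A_s\Lo_AA_s\to A_s$. Its fibre is thus $A_s\Lo_{A_s^e}\tau_{\ge1}(A_s\Lo_AA_s)$. The Postnikov filtration computes the homotopy of this fibre by a first quadrant spectral sequence with
\[E^2_{ij}=\pi_i\big(A_s\Lo_{A^e_s}\Tor_j^A(A_s,A_s)\big),\qquad j\ge1.\]
These terms are pro zero by Lemma \ref{lem_AR}(ii), and hence so is the abutment.

(ii): The case $r=1$ is (i), so let $r\ge2$. As seen in the proof of Theorem \ref{thm_fg}, the spectral sequence \eqref{eq_orbit} and the mod $p^v$ long exact sequence of \eqref{eq_fund} consist of Noetherian $W_r(A)$-modules. We may therefore apply the exact functor $\Phi_r$ to both, and map the results to the corresponding sequences of pro modules for $\{A_s\}_s$.

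For $M=\THH_j(A;\Z/p^v)$, the map $\Phi_r(M)\to\{\THH_j(A_s;\Z/p^v)\}_s$ is an isomorphism by (i) and Lemma \ref{lem_Phi}. It remains one on the kernel and cokernel of $p^{r-1}$. So the map of spectral sequences is an isomorphism on $E^2$, and hence on abutments. The terms $\TR^{r-1}$ are covered by induction and Lemma \ref{lem_Phi}, and the five lemma gives the claim.
\end{proof}

\begin{corollary}\label{cor_cont}
If in addition $A$ is $I$-adically complete, then $E(A)\to\holim_sE(A_s)$ is an equivalence after $p$-completion for $E=\THH$, $\TR^r$, $\TR$, $\TC^r$, and $\TC$.
\end{corollary}
\begin{proof}
The $A$-module $M=\THH_n(A;\Z/p)$ is finitely generated, so $\varprojlim_sM/I^sM=M$ and $\varprojlim^1_sM/I^sM=0$. By Theorem \ref{thm_cont}(i) and the Milnor sequence, the map for $\THH$ is a mod $p$ equivalence.

Homotopy orbits for a finite group $G$ commute with homotopy limits of towers of connective spectra. Indeed, $BG$ has finite skeleta, so in any bounded range of degrees the orbits are computed by a finite colimit. The claim for $\TR^r$ thus follows from \eqref{eq_fund} by induction. The remaining theories are defined as homotopy limits of diagrams of the spectra $\TR^r$, and so inherit the property.
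\end{proof}

\end{document}
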